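\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\def\gG{\mathfrak{G}}
\def\gN{\mathfrak{N}}
\def\gn{\mathfrak{n}}
\def\ga{\mathfrak{a}}
\def\gc{\mathfrak{c}}
\def\bt{\boxtimes}
\def\hH{\widehat{H}}
\def\hJ{\widehat{J}}
\def\hD{\widehat{\Delta}}
\def\Ad{\operatorname{Ad}}

\begin{document}

\title[Standard implementation of an arbitrary action]
{The Standard Implementation of an Arbitrary Action of a Measured Quantum Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Enock proved that an action of a measured quantum groupoid on a von Neumann algebra $A$ has a standard implementation, provided there is an operator-valued weight from $A$ onto the copy of the basis which it contains. He also proved a biduality theorem for the weights which factor through such an operator-valued weight. We remove both hypotheses: every action has a standard implementation, and the Radon--Nikodym derivative of every normal semi-finite faithful weight satisfies the cocycle identity. We characterize the standard implementation by a positivity property, and construct it for twisted actions as well. Finally, we show that Enock's hypothesis is automatic over a given basis if and only if this basis is a sum of type I factors.
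\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By a theorem of U. Haagerup \cite{H1}, an action of a locally compact group on a von Neumann algebra in standard form is implemented by a unique unitary representation which respects the modular conjugation and the natural cone. For locally compact quantum groups, S. Vaes defined an implementing unitary by means of the dual weight, and proved that it is a corepresentation (\cite{Va}, 4.4). The case of twisted actions is treated in (\cite{VV}, \S 1.4). M. Daws, A. Skalski and A. Viselter \cite{DSV} found the form that preservation of the cone takes in this setting, and J. Krajczok \cite{Kr} recently obtained the corresponding uniqueness theorem for all locally compact quantum groups. The modular operator of the dual weight gives a Radon--Nikodym derivative of a weight with respect to the action; the biduality theorem for weights (\cite{Y2}, \cite{BV}) asserts that this derivative is a cocycle.

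\subsection{}
Measured quantum groupoids were introduced by F. Lesieur \cite{Le}, and their actions were studied by M. Enock \cite{E1}. An action $(b,\ga)$ on $A$ includes an anti-homomorphism $b$ from the basis $N$ into $A$. The analogue $U^\ga$ of Vaes' unitary exists for every action (\cite{E1}, 13.4). In \cite{E2}, it is shown to be a corepresentation in two cases: when $A$ has a $\delta$-invariant weight, and, which is the main theorem of that article, when the action is \emph{weighted}. This means that there is a normal semi-finite faithful operator-valued weight from $A$ onto $b(N)$. The biduality theorem is proved there for \emph{lifted} weights, obtained by composing the weight of the basis with such an operator-valued weight. These results contain the case of quantum groups, and that of measured groupoids \cite{Y1}. The same hypothesis appears in the later articles \cite{E3} and \cite{E4}; to our knowledge, the general case has remained open.

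\subsection{}
We prove that, for an arbitrary action of an arbitrary measured quantum groupoid:
\begin{enumerate}
\item[(i)] $U^\ga$ is a corepresentation (\ref{main});
\item[(ii)] it is the only corepresentation which implements $\ga$, is compatible with the modular conjugations, and preserves the natural cones (\ref{unique});
\item[(iii)] the biduality theorem holds for every normal semi-finite faithful weight (\ref{bidual}).
\end{enumerate}
We also extend (i) to twisted actions (\ref{twisted}). The hypotheses of \cite{E2} are real restrictions: over any basis which is not a sum of type I factors, there are actions which are not weighted and have no $\delta$-invariant weight (\ref{sharp}).

\subsection{}
As in \cite{Va} and \cite{E2}, we start from the bidual action on $A*\mathcal L(H)$, for which the result is known. To come back to $A$, Enock constructs on $A*\mathcal L(H)$ a substitute for a tensor product weight, and this is where the operator-valued weight is needed. We use no such weight. Instead, we realize the two actions as complementary corners of a single one, and take on it the direct sum of two unrelated weights. Each identity to be proved is then an equality between two morphisms of bimodules, so it can be checked on either corner.

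Linking algebras are a classical tool of Morita theory; see \cite{DR} for their use with quantum group actions. The direct sum of weights is Connes' matrix trick \cite{C1}. Our treatment of twisted actions uses the stabilization of \cite{VV}, and the proof of (ii) follows the scheme of \cite{Kr}.

\subsection{}
Chapter \ref{not} fixes the notations and lists the results of \cite{E1} and \cite{E2} that we use. Chapter \ref{red} deals with corners, and chapter \ref{link} constructs the linking action. The standard implementation is treated in chapter \ref{std}, the biduality theorem in chapter \ref{bid}, and non weighted actions in chapter \ref{nonw}.

\section{Definitions and notations}
\label{not}
Representations, anti-representations and homomorphisms are normal and unital. Weights and operator-valued weights are normal, semi-finite and faithful. No separability is assumed.

\subsection{Relative tensor products (\cite{C2}, \cite{Sa}, \cite{E1})}
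\label{rel}
Let $\nu$ be a weight on $N$, $c$ an anti-representation of $N$ on $\mathcal K$, and $d$ a representation of $N$ on $\mathcal E$. We write $\mathcal K_c\bt{}_d\mathcal E$, or $\mathcal K\bt\mathcal E$, for the relative tensor product over $\nu$. We always put the right module first; thus the products over $\nu^o$ which occur in \cite{E2} are read through the flip. The product $\bt$ of $N$-bimodules is associative, with unit $H_\nu$.

Let $\kappa$ be an automorphism of $N$ preserving $\nu$, and let $X$, $Y$ be bounded operators such that $Xc(n)=c'(\kappa(n))X$ and $Yd(n)=d'(\kappa(n))Y$. Then there is a bounded operator
\[X\bt Y:\mathcal K_c\bt{}_d\mathcal E\to\mathcal K'_{c'}\bt{}_{d'}\mathcal E'\]
with the obvious values on elementary tensors. This reduces to the usual case $\kappa=id$, because composing both $c'$ and $d'$ with $\kappa$ does not change the scalar product. If $d$ is faithful, $X\mapsto X\bt1$ is injective.

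If $c(N)\subset Q_1\subset\mathcal L(\mathcal K)$ and $d(N)\subset Q_2\subset\mathcal L(\mathcal E)$, the fiber product $Q_1*Q_2$ is the commutant of $(Q_1'\bt1)\cup(1\bt Q_2')$. Fiber products of algebras, and of homomorphisms, do not depend on the faithful representations used to define them.

\subsection{Changing the representation in one factor}
\label{change}
We shall have to apply maps of the form $\pi*id$ to operators between two different spaces. Let $Q$ be a von Neumann algebra on $\mathcal H$. Let $F_1(\mathcal H)$ and $F_2(\mathcal H)$ be iterated relative tensor products, each with a marked factor $\mathcal H$, tied to its neighbours by (anti-)representations of $N$ with values in $Q$. If $\pi$ is a representation of $Q$ on $\mathcal H_\pi$, we may put $\mathcal H_\pi$ in place of the marked factor. An intertwiner $v$ between two representations of $Q$, acting on the marked factor, gives operators $F_1(v)$ and $F_2(v)$.

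We say that a bounded operator $Y:F_1(\mathcal H)\to F_2(\mathcal H)$ \emph{commutes with $Q'$} if $YF_1(v)=F_2(v)Y$ for all $v\in Q'$. There is then a unique bounded operator $\pi_*(Y):F_1(\mathcal H_\pi)\to F_2(\mathcal H_\pi)$ such that
\begin{equation}\label{nat}
\pi_*(Y)F_1(v)=F_2(v)Y\qquad\text{for every intertwiner }v:\mathcal H\to\mathcal H_\pi.
\end{equation}
Indeed, as $Q$ acts faithfully on $\mathcal H$, there are intertwining partial isometries $v_j:\mathcal H\to\mathcal H_\pi$ with $\sum_jv_jv_j^*=1$. The operator $\sum_jF_2(v_j)YF_1(v_j)^*$ satisfies \eqref{nat}, because $v_j^*v\in Q'$. Moreover, $\pi_*(Y)$ is determined by the equalities \eqref{nat} for any family of intertwiners whose ranges are total in $\mathcal H_\pi$. This gives the following rules.
\begin{enumerate}
\item[(a)] The map $\pi_*$ preserves products and adjoints, and does not modify an operator which acts only on the unmarked factors.
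\item[(b)] If $v$ intertwines $\pi$ with $\pi'$, then $\pi'_*(Y)F_1(v)=F_2(v)\pi_*(Y)$.
\end{enumerate}
On a fiber product, $\pi_*$ is the usual map $\pi*id$ or $id*\pi$.

\subsection{Measured quantum groupoids (\cite{Le}, \cite{E1})}
\label{MQG}
Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be a measured quantum groupoid, $\Phi=\nu\circ\alpha^{-1}\circ T$, and $\hat\beta(n)=J_\Phi\alpha(n^*)J_\Phi\in M'$. We write $H$ for the bimodule ${}_\alpha(H_\Phi)_\beta$, and $\hH$ for the bimodule ${}_\alpha(H_\Phi)_{\hat\beta}$. We regard $\Gamma$ as a representation of $M$ on $H\bt H$. Let $\hJ$, $\hD$ be the modular objects of the dual Haar weight $\widehat\Phi$. We use the following facts (\cite{E1}, 3.6 to 3.11).
\begin{enumerate}
\item[(i)] The pseudo-multiplicative unitary, followed by the flip, is a unitary bimodule map $w:H\bt\hH\to\hH\bt H$. It commutes with $M'$, the marked factor being $H$, and
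\[\Gamma(x)=w^*(x\bt1)w\quad(x\in M),\qquad\Gamma_*(w)=(w\bt1)(1\bt w).\]
The second formula is the pentagonal relation.
\item[(ii)] The co-inverse $R(x)=\hJ x^*\hJ$ of $M$ satisfies $R\circ\alpha=\beta$ and $\Gamma\circ R=\varsigma(R*R)\Gamma$.
\item[(iii)] The scaling group $\tau_t=\Ad\hD^{it}|_M$ satisfies $\tau_t\circ\alpha=\alpha\circ\sigma_t^\nu$, $\tau_t\circ\beta=\beta\circ\sigma_t^\nu$ and $\Gamma\circ\tau_t=\Ad(\hD^{it}\bt\hD^{it})\circ\Gamma$.
\item[(iv)] The automorphisms $\gamma_t$ of $N$ defined by $\sigma_t^\Phi\circ\beta=\beta\circ\gamma_t$ preserve $\nu$. Put $\kappa_t=\gamma_t\sigma_t^\nu$. The modulus $\delta$ satisfies $\Ad\delta^{-it}\circ\alpha=\alpha\circ\kappa_t$, $\Ad\delta^{-it}\circ\beta=\beta\circ\kappa_t$ and $\Gamma(\delta^{it})=\delta^{it}\bt\delta^{it}$.
\end{enumerate}

A \emph{corepresentation} of $\gG$ on a bimodule ${}_aK_b$ (\cite{E1}, 5.1) is a unitary bimodule map $V:H\bt K\to K\bt H$ which commutes with $M'$ and satisfies
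\begin{equation}\label{corep}
\Gamma_*(V)=(V\bt1)(1\bt V).
\end{equation}
In (\cite{E2}, 2.2), the last condition is expressed as the multiplicativity of $\omega\mapsto(id*\omega)(V)$. The two formulations agree. Indeed, take $\zeta_1$, $\zeta_2$ in the dense subspace of $H$ made of the vectors bounded for both $\alpha$ and $\beta$. The slices of the two sides of \eqref{corep} by $\omega_{\zeta_1\bt\zeta_2}$ are then $(id*\omega_{\zeta_1}\omega_{\zeta_2})(V)$ and $(id*\omega_{\zeta_1})(V)(id*\omega_{\zeta_2})(V)$.

\subsection{Actions (\cite{E1})}
\label{action}
Let $A$ be a von Neumann algebra on $K$. We call \emph{pre-action} of $\gG$ on $A$ a pair $(b,\ga)$, made of an injective anti-homomorphism $b:N\to A$ and an injective homomorphism $\ga:A\to A*M$, such that $\ga(b(n))=1\bt\beta(n)$. We regard $\ga$ as a representation of $A$ on $K\bt H$. Then $\ga_*\ga$ and $\Gamma_*\ga$ are representations of $A$ on $K\bt H\bt H$, and $(b,\ga)$ is an \emph{action} if they are equal.

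A projection $p\in A\cap b(N)'$ is \emph{invariant} if $\ga(p)=p\bt1$. If moreover $n\mapsto b(n)p$ is injective, we get by restriction a \emph{reduced} (pre-)action on $pAp$.

Suppose that $A$ is in standard form on $K$, with conjugation $J$. Then $K$ is a bimodule ${}_aK_b$, with $a(n)=Jb(n^*)J$. On any product of copies of $H$ and $K$, we denote by $\mathcal J$ the anti-unitary which reverses the order of the factors and applies $\hJ$ or $J$ to each of them; for instance
\[\mathcal J(\zeta_1\bt\zeta_2\bt\xi)=J\xi\bt\hJ\zeta_2\bt\hJ\zeta_1.\]
For an operator $Y$ between such products, we put $\overline Y=\mathcal JY\mathcal J$. This operation preserves products and adjoints, and, whenever the expressions are defined,
\begin{equation}\label{bar}
\overline{Y\bt1}=1\bt\overline Y,\qquad\overline{\Gamma_*(Y)}=\Gamma_*(\overline Y).
\end{equation}
The second formula follows from \eqref{nat}: by \ref{MQG}(ii) we have $\overline{\Gamma(x)}=\Gamma(\overline x)$, so that $v\mapsto\overline v$ permutes the intertwiners from $H$ to $H\bt H$.

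\subsection{Dual weights (\cite{E1}, \cite{E2})}
\label{dual}
Let $(b,\ga)$ be an action on $A$, $\psi$ a weight on $A$, and $K=H_\psi$. The crossed product $A\rtimes_\ga\gG$ is generated by $\ga(A)$ and $1\bt\widehat M'$, and carries the dual weight $\tilde\psi$. Put $\gn=\gN_{\widehat\Phi^c}\cap\gN_{\widehat T^c}\subset\widehat M'$ and $\Lambda^c=\Lambda_{\widehat\Phi^c}$; the vectors of $\Lambda^c(\gn)$ are bounded for $\alpha$. The following results hold for all actions. The first four come from (\cite{E1}, 13.2 to 13.4), and are recalled in (\cite{E2}, 2.4).
\begin{enumerate}
\item[(i)] The GNS representation of $\tilde\psi$ is the identity representation on $K\bt H$. The elements $(1\bt m)\ga(x)$, for $m\in\gn$ and $x\in\gN_\psi$, span a core for $\Lambda_{\tilde\psi}$, and their images are the vectors $\Lambda_\psi(x)\bt\Lambda^c(m)$.
\item[(ii)] For $x,y\in\gN_\psi$ and $m\in\gn\cap\gn^*$, we have
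\[S_{\tilde\psi}\,\ga(y^*)(\Lambda_\psi(x)\bt\Lambda^c(m))=\ga(x^*)(\Lambda_\psi(y)\bt\Lambda^c(m^*)),\]
and these vectors span a core for $S_{\tilde\psi}$.
\item[(iii)] We have $\sigma_t^{\tilde\psi}\circ\ga=\ga\circ\sigma_t^\psi$ and $(D\tilde\varphi:D\tilde\psi)_t=\ga((D\varphi:D\psi)_t)$.
\item[(iv)] The unitary $U^\ga=J_{\tilde\psi}\mathcal J:H\bt K\to K\bt H$ commutes with $M'$, and satisfies $U^\ga(1\bt x)=\ga(x)U^\ga$ and $\overline{U^\ga}=(U^\ga)^*$. In particular, $J_{\tilde\psi}\ga(x)J_{\tilde\psi}=JxJ\bt1$.
\item[(v)] If the spaces $H_\psi$ are identified canonically, all dual weights define the same standard form on $K\bt H$, so $U^\ga$ does not depend on $\psi$ (\cite{E2}, 3.1 and its proof).
\item[(vi)] The bidual weight $\psi_{\mathrm{bi}}$ on $A*\mathcal L(H)$ satisfies $d\psi_{\mathrm{bi}}/d\psi^o=\Delta_{\tilde\psi}$ (\cite{E1}, 13.6). For $m\in M'$, we have $\Delta_{\tilde\psi}^{it}(1\bt m)\Delta_{\tilde\psi}^{-it}=1\bt\hD^{-it}m\hD^{it}$ (\cite{E2}, 3.8).
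\end{enumerate}
We include the density property in the definition of a \emph{$\delta$-invariant} weight (\cite{E2}, 2.3). Only the two following facts about such weights will be used.
\begin{enumerate}
\item[(vii)] If $\psi$ is $\delta$-invariant, then $U^\ga$ is a corepresentation, $\Delta_{\tilde\psi}^{it}=\Delta_\psi^{it}\bt\delta^{-it}\hD^{-it}$, and $\sigma_t^\psi\circ b=b\circ\gamma_t$ (\cite{E2}, 3.2 and 6.2).
\item[(viii)] The formula $\underline\ga(X)=(1\bt w)\ga_*(X)(1\bt w)^*$ defines an action $(1\bt\hat\beta,\underline\ga)$ on $A*\mathcal L(\hH)$. It is isomorphic to the bidual action, and therefore has a $\delta$-invariant weight (\cite{E1}, 11.6 and 13.3; see \cite{E2}, 3.4 and 3.5).
\end{enumerate}

\section{Reduction by an invariant projection}
\label{red}
We show here that an implementation which is compatible with the conjugations is determined by any full corner (\ref{corsym}), and that the modular objects of a dual weight pass to invariant corners (\ref{corner}).

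\subsection{Notations}
\label{notred}
In this chapter, $\chi$ is a weight on a von Neumann algebra $L$, represented on $K=H_\chi$, and $p$ is a projection in the centralizer of $\chi$. We put $J=J_\chi$ and $q=pJpJ$. Recall that the restriction $\chi_p$ of $\chi$ to $pLp$ is semi-finite, and that $\Lambda_\chi(pxp)=q\Lambda_\chi(x)$ for $x\in\gN_\chi$. Thus the GNS space of $\chi_p$ is $qK$, and its modular objects are the restrictions of those of $\chi$.

The first lemma is a standard fact of Morita theory \cite{Ri}.

\subsection{Lemma}
\label{morita}
{\it Suppose that $p$ has central support $1$. For $i=1,2$, let $\pi_i$ and $\pi_i'$ be commuting representations of $L$ and $L'$ on a Hilbert space $\mathcal X_i$, and put $q_i=\pi_i(p)\pi_i'(JpJ)$. Then restriction is a bijection from the operators $\mathcal X_1\to\mathcal X_2$ which intertwine $L$ and $L'$, onto the operators $q_1\mathcal X_1\to q_2\mathcal X_2$ which intertwine $pLp$ and $JpLpJ$. Unitaries correspond to unitaries.}

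\begin{proof}
Choose partial isometries $v_j\in Lp$ with $\sum_jv_jv_j^*=1$, and put $s^i_{jk}=\pi_i(v_j)\pi_i'(Jv_kJ)$. These are partial isometries, whose initial projections are smaller than $q_i$, and whose final projections have sum $1$. An intertwiner $Y$ with restriction $Y_0$ satisfies
\[Y=\sum_{j,k}s^2_{jk}Y_0(s^1_{jk})^*.\]
Conversely, if $Y_0$ is given, this formula defines an intertwiner which extends $Y_0$, because $v_j^*xv_{j'}$ and $v_j^*p$ belong to $pLp$ for all $x\in L$. The last assertion follows, as restriction preserves products and adjoints.
\end{proof}

\subsection{Definition}
\label{defsym}
Let $c:N\to L$ be an anti-homomorphism, which makes $K$ a bimodule as in \ref{action}. Let $k\in\{1,2\}$, and let $\pi$ be a representation of $L$ on $K\bt H^{\bt k}$ which commutes with $L'\bt1$. A \emph{symmetric implementation} of $\pi$ is a unitary $G:H^{\bt k}\bt K\to K\bt H^{\bt k}$ such that
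\[G(1\bt x)=\pi(x)G\quad(x\in L),\qquad\overline G=G^*.\]

\subsection{Corollary}
\label{corsym}
{\it With the notations of \ref{defsym}, suppose that $p$ has central support $1$, commutes with $c(N)$, and satisfies $\pi(p)=p\bt1$. Then:
\newline
(i) restriction to $H^{\bt k}\bt qK$ is a bijection from the symmetric implementations of $\pi$ onto those of the reduced representation of $pLp$ on $qK\bt H^{\bt k}$;
\newline
(ii) if $k=1$ and $\pi(L)\subset L*M$, a symmetric implementation commutes with $M'$ as soon as its restriction does.}

\begin{proof}
We apply \ref{morita} to the representations
\[\pi_1(x)=1\bt x,\quad\pi_1'(JxJ)=\overline{\pi(x)},\quad\pi_2(x)=\pi(x),\quad\pi_2'(JxJ)=JxJ\bt1,\]
for which $q_1=1\bt q$ and $q_2=q\bt1$. An operator $G$ intertwines $\pi_1'$ with $\pi_2'$ if and only if $\overline G^{\,*}$ intertwines $\pi_1$ with $\pi_2$. Therefore, the involution $G\mapsto\overline G^{\,*}$ acts on the intertwiners, and the symmetric implementations are the unitary intertwiners which it fixes. The same holds for $pLp$, and this involution commutes with restriction. This gives (i).

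Let $m\in M'$ be unitary. Then $1\bt m$ commutes with $\pi_2$ and $\pi_2'$. As $\hJ M'\hJ=M'$, the operator $m\bt1$ commutes with $\pi_1$ and $\pi_1'$. So $(1\bt m)^*G(m\bt1)$ is an intertwiner. If it has the same restriction as $G$, it is equal to $G$, which gives (ii).
\end{proof}

\subsection{Proposition}
\label{corner}
{\it Let $(c,\gc)$ be an action of $\gG$ on $L$. Suppose that $p$ is invariant, and that $n\mapsto c(n)p$ is injective. Let $(b,\ga)$ be the reduced action on $pLp$, and $\psi=\chi_p$. Then $J_{\tilde\chi}$ and $\Delta_{\tilde\chi}^{it}$ commute with $q\bt1$, and their restrictions to $qK\bt H$ are $J_{\tilde\psi}$ and $\Delta_{\tilde\psi}^{it}$. In particular, $U^\ga$ is the restriction of $U^\gc$ to $H\bt qK$.}

\begin{proof}
By \ref{dual}(iii), the projection $P=\gc(p)=p\bt1$ lies in the centralizer of $\tilde\chi$. By \ref{dual}(iv), $PJ_{\tilde\chi}PJ_{\tilde\chi}=q\bt1$. Hence the restriction $\tilde\chi_P$ of $\tilde\chi$ to $P(L\rtimes_\gc\gG)P$ has GNS space $qK\bt H$, and its modular objects are the restrictions of those of $\tilde\chi$.

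Since $\Lambda_{\tilde\chi}(PXP)=(q\bt1)\Lambda_{\tilde\chi}(X)$, the map $X\mapsto PXP$ sends a core for $\Lambda_{\tilde\chi}$ onto a core for $\Lambda_{\tilde\chi_P}$. For $m\in\gn$ and $x\in\gN_\chi$, we have
\[P(1\bt m)\gc(x)P=(1\bt m)\gc(pxp).\]
This element acts on $qK\bt H$ as $(1\bt m)\ga(pxp)$, and its GNS image is $\Lambda_\psi(pxp)\bt\Lambda^c(m)$. As $p\gN_\chi p=\gN_\psi$, we see from \ref{dual}(i) that $\Lambda_{\tilde\chi_P}$ and $\Lambda_{\tilde\psi}$ agree on a common core. These closed maps are therefore equal, and so are the modular objects which they define.
\end{proof}

\section{The linking action}
\label{link}
In this chapter, we place $\ga$ and $\underline\ga$ in two corners of one action (\ref{linking}). We allow a twist $\Omega$, which is needed only for \ref{twisted}; for all the other results, one may take $\Omega=1$.

\subsection{Definitions}
\label{deftwist}
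Let $(b,\ga)$ be a pre-action on $A$. A \emph{twist} for $(b,\ga)$ is a unitary $\Omega\in A*M*M$ such that
\[\ga_*\ga(x)=\Omega\,\Gamma_*\ga(x)\,\Omega^*\qquad(x\in A).\]
Taking $x=b(n)$, we see that $\Omega$ commutes with $1\bt1\bt\beta(N)$. As in \cite{VV}, we say that $(b,\ga,\Omega)$ is a \emph{twisted action} if, moreover, we have on $K\bt H\bt H\bt H$
\begin{equation}\label{2coc}
\ga_*(\Omega)\,\Gamma_*^{(3)}(\Omega)=(\Omega\bt1)\,\Gamma_*^{(2)}(\Omega).
\end{equation}
Here $\Gamma_*^{(j)}$ means that the $j$-th factor of $K\bt H\bt H$ is marked.

\subsection{Lemma}
\label{perturb}
{\it Let $(b,\ga)$ be a pre-action on $A\subset\mathcal L(K)$, with a twist $\Omega$. Let $E$ be an $N$-bimodule containing $H_\nu$ as a direct summand, $L=A*\mathcal L(E)$, and $c:N\to L$ the right action of $N$ on $K\bt E$. Let
\[Z:K\bt H\bt E\to K\bt E\bt H\]
be a unitary which commutes with $A'$, with $M'$ acting on the factor $H$, and with the right actions of $N$. Put $\gc(X)=Z\ga_*(X)Z^*$ for $X\in L$. Then $(c,\gc)$ is a pre-action on $L$, with twist}
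\[\Omega_Z=(Z\bt1)\,\ga_*(Z)\,(\Omega\bt1_E)\,\Gamma_*(Z)^*.\]

\begin{proof}
The maps $c$ and $\gc$ are injective, because $b$ and $\ga$ are. We have $L'=A'\bt1$. By \ref{change}(b), $\ga_*(X)$ commutes with $\ga(A)'\bt1$, hence with $A'$ and $M'$. So $\gc(X)$ belongs to $L*M$. As $Z$ is a map of right modules, $\gc(c(n))=1\bt\beta(n)$. Each factor of $\Omega_Z$ commutes with $A'$ and with both copies of $M'$, so that $\Omega_Z\in L*M*M$.

Let $v,v'$ run through the intertwiners from $id_A$ to $\ga$, and $v''$ through those from $id_M$ to $\Gamma$. The operators $Z(v\bt1_E)$ intertwine $id_L$ with $\gc$, and have total ranges. By \eqref{nat}, we get $\gc_*(Y)=(Z\bt1)\ga_*(Y)(Z\bt1)^*$ for $Y\in L*M$. Therefore
\[\gc_*\gc(X)=\Ad\big((Z\bt1)\ga_*(Z)\big)\big(\ga_*(\ga_*(X))\big),\qquad
\Gamma_*\gc(X)=\Ad\big(\Gamma_*(Z)\big)\big(\Gamma_*(\ga_*(X))\big).\]
Using \eqref{nat} with the intertwiners $(v'\bt1)v$, and then with $(1\bt v'')v$, we obtain $\ga_*(\ga_*(X))=(\ga_*\ga)_*(X)$ and $\Gamma_*(\ga_*(X))=(\Gamma_*\ga)_*(X)$. Since $\Omega$ intertwines $\Gamma_*\ga$ with $\ga_*\ga$, rule \ref{change}(b) gives
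\[\ga_*(\ga_*(X))=\Ad(\Omega\bt1_E)\big(\Gamma_*(\ga_*(X))\big).\]
Thus $\gc_*\gc=\Ad\Omega_Z\circ\Gamma_*\gc$.
\end{proof}

\subsection{Proposition}
\label{linking}
{\it Let $(b,\ga,\Omega)$ be a twisted action on $A$. Put $L=A*\mathcal L(H_\nu\oplus\hH)$, and let $p_0,p_1\in L$ be the projections onto the two summands of $K\oplus(K\bt\hH)$. There is a pre-action $(c,\gc)$ on $L$ such that:
\newline
(i) $p_0$ and $p_1$ are invariant, and have central support $1$;
\newline
(ii) $\Omega\oplus1$ is a twist for $(c,\gc)$;
\newline
(iii) the reduction by $p_0$ is $(b,\ga)$, and the reduction by $p_1$ is an action on $A*\mathcal L(\hH)$.
\newline
If $\Omega=1$, then $(c,\gc)$ is an action, and its reduction by $p_1$ is $(1\bt\hat\beta,\underline\ga)$.}

\begin{proof}
As Hilbert spaces, $K\bt H\bt\hH=K\bt H\bt H$, and $\Omega$ commutes with $1\bt1\bt\hat\beta(N)$, because $\hat\beta(N)\subset M'$. We may therefore apply \ref{perturb} to
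\[E=H_\nu\oplus\hH,\qquad Z=1_{K\bt H}\oplus Z_1,\qquad Z_1=(1\bt w)\Omega^*.\]
As $Z$ is diagonal, $p_0$ and $p_1$ are invariant. As $L'=A'\bt1$ acts faithfully on each summand, they have central support $1$. This is (i).

The twist $\Omega_Z$ is diagonal, and its first component is $\Omega$. To compute the second, put $w_2=1_K\bt w\bt1_H$ and $w_3=1_K\bt1_H\bt w$, and let $\Omega'$ be the operator $\Omega\bt1$ on $(K\bt H\bt\hH)\bt H$. By \ref{change}(a) and \ref{MQG}(i),
\[Z_1\bt1=w_2\Omega'^{\,*},\qquad\ga_*(Z_1)=w_3\,\ga_*(\Omega)^*,\qquad\Gamma_*(Z_1)=w_2w_3\,\Gamma_*^{(2)}(\Omega)^*.\]
The maps $\zeta\mapsto w^*(\zeta\bt\eta)$, with $\eta$ bounded for $\alpha$, intertwine $id_M$ with $\Gamma$ and have total ranges. So \eqref{nat} gives $\Gamma_*^{(3)}(\Omega)=w_3^*\Omega'w_3$. Using \eqref{2coc}, we find that the second component of $\Omega_Z$ is
\[w_2\Omega'^{\,*}w_3\,\ga_*(\Omega)^*(\Omega\bt1)\Gamma_*^{(2)}(\Omega)\,w_3^*w_2^*
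=w_2\Omega'^{\,*}w_3\,\Gamma_*^{(3)}(\Omega)\,w_3^*w_2^*=1.\]
This proves (ii). The remaining assertions follow from (ii) and the form of $Z$.
\end{proof}

We call $(c,\gc)$ the \emph{linking} (pre-)action.

\section{The standard implementation of an action}
\label{std}
We now prove that $U^\ga$ is always a corepresentation (\ref{main}). We then characterize it (\ref{unique}), and treat twisted actions (\ref{twisted}).

\subsection{Lemma}
\label{two}
{\it Let $(b,\ga)$ be a pre-action, with a twist $\Omega$, on an algebra $A$ in standard form on $K$. Let $U$ be a symmetric implementation of $\ga$ which commutes with $M'$. Then:
\newline
(i) $U$ is a bimodule map;
\newline
(ii) if $b_1,b_2:N\to A$ are anti-homomorphisms, and if $Y:K_{b_1}\bt H\to K_{b_2}\bt H$ commutes with $A'$, then $\ga_*(Y)=(U\bt1)(1\bt Y)(U\bt1)^*$;
\newline
(iii) $(U\bt1)(1\bt U)$ and $\Omega\,\Gamma_*(U)\,\overline\Omega^{\,*}$ are both symmetric implementations of $\ga_*\ga$.}

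\begin{proof}
We have $U(1\bt b(n))=(1\bt\beta(n))U$. Conjugating by $\mathcal J$, we get $U^*(a(n^*)\bt1)=(\alpha(n^*)\bt1)U^*$, which gives (i).

The maps $\xi\mapsto U(\zeta\bt\xi)$, with $\zeta$ bounded for $\beta$, intertwine $id_A$ with $\ga$ and have total ranges. The operator $(U\bt1)(1\bt Y)(U\bt1)^*$ satisfies \eqref{nat} for these maps, which gives (ii).

By (ii), we have, for $x\in A$,
\[(U\bt1)(1\bt U)(1\bt1\bt x)=(U\bt1)(1\bt\ga(x))(1\bt U)=\ga_*\ga(x)(U\bt1)(1\bt U).\]
As $\Omega$ commutes with $A'\bt1\bt1$, the unitary $\overline\Omega$ commutes with $1\bt1\bt A$. Hence
\[\Omega\,\Gamma_*(U)\,\overline\Omega^{\,*}(1\bt1\bt x)=\Omega\,\Gamma_*\ga(x)\,\Gamma_*(U)\,\overline\Omega^{\,*}=\ga_*\ga(x)\,\Omega\,\Gamma_*(U)\,\overline\Omega^{\,*}.\]
Finally, by \eqref{bar}, the conjugates of these two unitaries by $\mathcal J$ are $(1\bt U^*)(U^*\bt1)$ and $\overline\Omega\,\Gamma_*(U)^*\Omega^*$, which are their adjoints.
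\end{proof}

\subsection{Theorem}
\label{main}
{\it Let $\gG$ be a measured quantum groupoid, and $(b,\ga)$ any action of $\gG$ on a von Neumann algebra $A$. Then $U^\ga$ is a corepresentation of $\gG$. It is therefore a standard implementation of $\ga$ in the sense of \cite{E2}.}

\begin{proof}
Let $(c,\gc)$ be the linking action on $L$ (\ref{linking}). Let $\psi$ be any weight on $A=p_0Lp_0$, and let $\psi_1$ be a weight on $p_1Lp_1$ which is $\delta$-invariant for $\underline\ga$ (\ref{dual}(viii)). The formula
\begin{equation}\label{chi}
\chi(X)=\psi(p_0Xp_0)+\psi_1(p_1Xp_1)
\end{equation}
defines a weight on $L$, whose centralizer contains $p_0$ and $p_1$. We represent $L$ on $H_\chi$. By \ref{corner}, the restrictions of $U^\gc$ to the corners defined by $p_0$ and $p_1$ are $U^\ga$ and $U^{\underline\ga}$.

By \ref{dual}(iv) and \ref{two}(iii), the unitaries
\[\Gamma_*(U^\gc)\qquad\text{and}\qquad(U^\gc\bt1)(1\bt U^\gc)\]
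are symmetric implementations of $\gc_*\gc$. By \ref{change}(a), their restrictions to the corner defined by $p_1$ are $\Gamma_*(U^{\underline\ga})$ and $(U^{\underline\ga}\bt1)(1\bt U^{\underline\ga})$. These are equal by \ref{dual}(vii). Since $p_1$ has central support $1$, the two unitaries are equal, by \ref{corsym}(i). Restricting this equality to the corner defined by $p_0$, we obtain $\Gamma_*(U^\ga)=(U^\ga\bt1)(1\bt U^\ga)$.
\end{proof}

\subsection{Definition}
\label{defpos}
Let $A$ be in standard form on $K$, and let $\mathcal P_r\subset M_r(K)$ be the natural cone of $M_r(A)$. Let $V:H\bt K\to K\bt H$ be bounded, and $m_1,\dots,m_r\in\gn\cap\gn^*$. The formula
\[(V_{ji}\eta\,|\,\xi)=\big(V(\hJ\Lambda^c(m_i^*)\bt\eta)\,\big|\,\xi\bt\Lambda^c(m_j)\big)\]
defines bounded operators $V_{ji}$ on $K$. We say that $V$ \emph{preserves the cones} if, for every such finite family, the map $(\eta_{ji})\mapsto(V_{ji}\eta_{ji})$ sends $\mathcal P_r$ into itself. This is modelled on the condition used for quantum groups in \cite{DSV} and \cite{Kr}.

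\subsection{Theorem}
\label{unique}
{\it Let $(b,\ga)$ be any action of $\gG$ on $A$. Then $U^\ga$ is the unique corepresentation on the standard bimodule ${}_aK_b$ which is a symmetric implementation of $\ga$ and preserves the cones.}

\begin{proof}
Fix a weight $\psi$. Let $V$ be a symmetric implementation of $\ga$, and $z=V(U^\ga)^*$. Then $V\mathcal J$ is an anti-unitary involution which exchanges $\ga(x)$ and $JxJ\bt1$, and $V\mathcal JS_{\tilde\psi}=z\Delta_{\tilde\psi}^{1/2}$. Consider a vector
\[\Xi=\sum_{i=1}^r\ga(y_i^*)(\Lambda_\psi(x_i)\bt\Lambda^c(m_i))\]
of the core described in \ref{dual}(ii). We have
\[z\Delta_{\tilde\psi}^{1/2}\Xi=\sum_i(Jx_i^*J\bt1)V(\hJ\Lambda^c(m_i^*)\bt J\Lambda_\psi(y_i)).\]
Since $Jx_iJ\Lambda_\psi(x_j)=x_jJ\Lambda_\psi(x_i)$, it follows that
\[(z\Delta_{\tilde\psi}^{1/2}\Xi\,|\,\Xi)=\sum_{i,j}\big(V_{ji}\,y_jJ\Lambda_\psi(y_i)\,\big|\,x_jJ\Lambda_\psi(x_i)\big).\]
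The cone $\mathcal P_r$ is self-dual, and is the closed convex cone generated by the matrices $(y_jJ\Lambda_\psi(y_i))_{j,i}$. So $V$ preserves the cones if and only if
\begin{equation}\label{pos}
(z\Delta_{\tilde\psi}^{1/2}\Xi\,|\,\Xi)\geq0\qquad\text{for all }\Xi\in\mathcal D(\Delta_{\tilde\psi}^{1/2}).
\end{equation}
In particular, $U^\ga$ preserves the cones.

Suppose now that $V$ is also a corepresentation. We claim that $z$ commutes with $\Delta_{\tilde\psi}^{it}$. The unitary $z$ commutes with $\ga(A)$, $A'$ and $M'$. By \ref{main} and \ref{two}(ii),
\[\Gamma_*(z)=(V\bt1)(1\bt z)(U^\ga\bt1)^*=(z\bt1)\ga_*(z).\]
Hence \ref{perturb}, with $E=H_\nu\oplus H_\nu$ and $Z=1\oplus z$, gives an action $\gc$ on $M_2(A)$. Let $(e_{ij})_{i,j=0,1}$ be the matrix units. Then $\gc(e_{10})=ze_{10}$, and the reductions of $\gc$ by $e_{00}$ and $e_{11}$ are both equal to $\ga$.

Take the weight $\chi=\psi\otimes\mathrm{Tr}$, so that $H_\chi\bt H=M_2(K\bt H)$. By \ref{corner}, $\Delta_{\tilde\chi}^{it}$ acts as $\Delta_{\tilde\psi}^{it}$ on both diagonal entries. By \ref{dual}(iii), $\gc(e_{10})$ lies in the centralizer of $\tilde\chi$. So $\Delta_{\tilde\chi}^{it}$ commutes with
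\[\gc(e_{10})J_{\tilde\chi}\gc(e_{10})J_{\tilde\chi}=\gc(e_{10})(J_\chi e_{10}J_\chi\bt1).\]
This operator sends $\Xi e_{00}$ to $(z\Xi)e_{11}$, which proves the claim.

If $V$ preserves the cones, \eqref{pos} now reads $(z\Delta_{\tilde\psi}^{1/4}\Xi\,|\,\Delta_{\tilde\psi}^{1/4}\Xi)\geq0$. The vectors $\Delta_{\tilde\psi}^{1/4}\Xi$ are dense, so the unitary $z$ is positive, and $V=U^\ga$.
\end{proof}

\subsection{Theorem}
\label{twisted}
{\it Let $(b,\ga,\Omega)$ be a twisted action of $\gG$ on an algebra $A$ in standard form on $K$. There is a unitary bimodule map $U:H\bt K\to K\bt H$, commuting with $M'$, such that
\[\ga(x)=U(1\bt x)U^*,\qquad\overline U=U^*,\qquad(U\bt1)(1\bt U)=\Omega\,\Gamma_*(U)\,\overline\Omega^{\,*}.\]
When $\Omega=1$, the construction gives $U^\ga$.}

\begin{proof}
Let $(c,\gc)$ be the linking pre-action, with its twist $\Omega_L=\Omega\oplus1$. Represent $L$ on $H_\chi$, where $\chi$ is given by \eqref{chi} with arbitrary weights $\psi$ and $\psi_1$. The reduction by $p_1$ is an action; let $U_1$ be its standard implementation (\ref{main}). By \ref{corsym}, $U_1$ extends uniquely to a symmetric implementation $U_L$ of $\gc$, and $U_L$ commutes with $M'$.

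By \ref{two}(iii), $(U_L\bt1)(1\bt U_L)$ and $\Omega_L\Gamma_*(U_L)\overline{\Omega_L}^{\,*}$ are symmetric implementations of $\gc_*\gc$. They agree on the corner defined by $p_1$, where $\Omega_L$ is trivial; so they are equal, by \ref{corsym}(i). The restriction $U$ of $U_L$ to the corner defined by $p_0$ has the required properties. If $\Omega=1$, then $U_L=U^\gc$ and $U=U^\ga$, by \ref{corner}.
\end{proof}

\section{Biduality for arbitrary weights}
\label{bid}
When $\psi$ is not lifted, $\Delta_\psi^{it}\bt\hD^{-it}$ does not define a one-parameter group on $K\bt H$, and the auxiliary weight of (\cite{E2}, 4.4) is not available. However, this expression still defines a unitary between two different relative tensor products. This is enough to define the Radon--Nikodym derivative (\ref{defRN}), and to prove the cocycle identity (\ref{bidual}).

\subsection{Definition}
\label{defRN}
Let $(b,\ga)$ be an action on $A$, $\psi$ a weight on $A$, $K=H_\psi$ and $t\in\mathbb R$. Put $b_t=\sigma_t^\psi\circ b\circ\sigma_t^\nu$. By \ref{rel}, applied with $\kappa=\sigma_{-t}^\nu$, there is a unitary
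\[\Theta_t=\Delta_\psi^{it}\bt\hD^{-it}:K_b\bt H\to K_{b_t}\bt H.\]
We put $\ga_t(x)=\Theta_t\,\ga(\sigma_{-t}^\psi(x))\,\Theta_t^*$. The \emph{Radon--Nikodym derivative} of $\psi$ with respect to $\ga$ is the family of unitaries
\[D_t^\psi=\Big(\frac{d\psi_{\mathrm{bi}}}{d\psi^o}\Big)^{it}\Theta_t^*=\Delta_{\tilde\psi}^{it}\,\Theta_t^*:K_{b_t}\bt H\to K_b\bt H.\]

\subsection{Lemma}
\label{at}
{\it The pair $(b_t,\ga_t)$ is an action of $\gG$ on $A$.}

\begin{proof}
As $\Delta_\psi^{it}$ normalizes $A'$ and $\hD^{-it}$ normalizes $M'$, the operator $\ga_t(x)$ commutes with $A'$ and $M'$. By \ref{MQG}(iii), $\ga_t(b_t(n))=1\bt\tau_{-t}(\beta(\sigma_t^\nu(n)))=1\bt\beta(n)$.

If $v$ intertwines $id_A$ with $\ga$, then $\Theta_tv\Delta_\psi^{-it}$ intertwines $id_A$ with $\ga_t$. If $v$ intertwines $id_M$ with $\Gamma$, so does $(\hD^{-it}\bt\hD^{-it})v\hD^{it}$, by \ref{MQG}(iii). Put $\Theta_t'=\Theta_t\bt\hD^{-it}$. Then \eqref{nat} gives, for $Y\in A*M$,
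\[(\ga_t)_*(\Theta_tY\Theta_t^*)=\Theta_t'\,\ga_*(Y)\,\Theta_t'^{\,*},\qquad
\Gamma_*(\Theta_tY\Theta_t^*)=\Theta_t'\,\Gamma_*(Y)\,\Theta_t'^{\,*}.\]
It remains to take $Y=\ga(\sigma_{-t}^\psi(x))$.
\end{proof}

\subsection{Theorem}
\label{bidual}
{\it Let $(b,\ga)$ be any action of $\gG$ on $A$, $\psi$ any weight on $A$, and $t\in\mathbb R$. Then:
\newline
(i) $D_t^\psi$ commutes with $A'$ and $M'$, and $D_t^\psi\ga_t(x)=\ga(x)D_t^\psi$ for all $x\in A$;
\newline
(ii) we have the following equality of unitaries from $K_{b_t}\bt H\bt H$ onto $K_b\bt H\bt H$:
\[\Gamma_*(D_t^\psi)=\ga_*(D_t^\psi)\,(D_t^\psi\bt1);\]
(iii) if $\varphi$ is another weight and $u=(D\varphi:D\psi)_t$, then $D_t^\varphi=\ga(u)D_t^\psi(u^*\bt1)$.}

\begin{proof}
Write $D=D_t^\psi$. By \ref{dual}(iii) and (iv), conjugation by $\Delta_{\tilde\psi}^{it}$ sends $\ga(x)$ to $\ga(\sigma_t^\psi(x))$, and $JxJ\bt1$ to $J\sigma_t^\psi(x)J\bt1$. Its effect on $1\bt M'$ is given by \ref{dual}(vi). Comparing with conjugation by $\Theta_t$, we get (i).

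In particular, $D(1\bt\beta(n))=\ga(b_t(n))D$. So $D\bt1$ is defined, and its range is $(K_b\bt H)_{\ga\circ b_t}\bt H$, which is the domain of $\ga_*(D)$. Thus both sides of (ii) make sense, and both commute with $A'$. By (i) and \ref{change}(a), (b), we have, for $x\in A$,
\begin{align*}
\Gamma_*(D)\;\Gamma_*\ga_t(x)&=\Gamma_*\ga(x)\;\Gamma_*(D),\\
\ga_*(D)(D\bt1)\;(\ga_t)_*\ga_t(x)&=\ga_*(D)\,\ga_*(\ga_t(x))\,(D\bt1)=\ga_*\ga(x)\;\ga_*(D)(D\bt1).
\end{align*}
In view of \ref{at}, the two sides of (ii) therefore intertwine the same representations of $A$, namely $\Gamma_*\ga_t$ and $\Gamma_*\ga$.

Suppose first that $\psi$ is $\delta$-invariant. By \ref{dual}(vii), $b_t=b\circ\kappa_t$ and $D=1_K\bt\delta^{-it}$. From \eqref{nat}, we get $\Gamma_*(D)=1_K\bt\Gamma(\delta^{-it})$ and $\ga_*(D)=1_{K\bt H}\bt\delta^{-it}$. By \ref{MQG}(iv), both sides of (ii) are equal to $1_K\bt\delta^{-it}\bt\delta^{-it}$.

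In the general case, take the linking action $(c,\gc)$ and the weight $\chi$ used in the proof of \ref{main}. The projections $p_0$ and $p_1$ are fixed by $\sigma_t^\chi$, so they are invariant for $(c_t,\gc_t)$ as well. By \ref{corner}, the restrictions of $D_t^\chi$ to the two corners are $D_t^\psi$ and $D_t^{\psi_1}$. Hence each side of (ii), written for $\chi$, restricts to the same side written for $\psi$ and for $\psi_1$; for the factor $\gc_*(D_t^\chi)$, this follows from \ref{two}(ii) and \ref{corner}.

We have seen that the two sides, written for $\chi$, intertwine the same representations of $L$ and of $L'$. They agree on the corner defined by $p_1$, because $\psi_1$ is $\delta$-invariant. By \ref{morita}, they are equal, and restriction to the corner defined by $p_0$ gives (ii).

In a standard form, we have $\Delta_\varphi^{it}=uJuJ\Delta_\psi^{it}$. So the unitary $\Theta_t$ associated with $\varphi$ is the product of $uJuJ\bt1$ by the one associated with $\psi$. In the same way, \ref{dual}(iii), (iv) and (v) give $\Delta_{\tilde\varphi}^{it}=\ga(u)(JuJ\bt1)\Delta_{\tilde\psi}^{it}$. Since $D$ commutes with $A'$, we obtain (iii).
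\end{proof}

\subsection{Remark}
The weight $\psi$ is lifted exactly when $b_t=b$ for all $t$ (\cite{E2}, 4.1). In that case, $D_t^\psi$ is the unitary $(D\psi\circ\ga:D\psi)_t$ of (\cite{E2}, 7.2), and \ref{bidual} reduces to (\cite{E2}, 7.1, 7.3 and 7.10). In general, (i) and (ii) say that $D_t^\psi$ is a cocycle equivalence between the actions $(b_t,\ga_t)$ and $(b,\ga)$, which embed the basis in different ways.

\section{Actions which are not weighted}
\label{nonw}
We finally determine the bases over which the implementation theorems of \cite{E2} cover all actions (\ref{sharp}). Inclusions without an operator-valued weight have been known since \cite{H2}; here we need one whose smaller algebra is prescribed.

\subsection{Example}
\label{ex}
Let $\nu$ be a weight on $N$. Put $M=\mathcal L(H_\nu)$, $\alpha(n)=n$ and $\beta(n)=J_\nu n^*J_\nu$. The identification $H_\nu\bt H_\nu=H_\nu$ gives $M*M=M$, and we take $\Gamma=id$. Put $\Phi=\mathrm{Tr}(\Delta_\nu\,\cdot)$ and $\Psi=\mathrm{Tr}(\Delta_\nu^{-1}\,\cdot)$. Their modular groups commute, and extend those of $\nu$ on $\alpha(N)$ and of $\nu^o$ on $\beta(N)$ respectively. By \cite{H2}, there are operator-valued weights $T$ and $T'$ with $\Phi=\nu\circ T$ and $\Psi=\nu^o\circ\beta^{-1}\circ T'$.

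For $\xi=\Lambda_\nu(n)$ and $x\in M^+$, we have
\[\Phi((\omega_\xi*id)\Gamma(x))=\Phi(n^*xn)=\langle T(x),\omega_\xi\rangle,\]
so $T$ is left-invariant. Conjugating by $J_\nu$, we see that $T'$ is right-invariant. We obtain a measured quantum groupoid $\gG_\nu$ with basis $N$, for which $\gamma_t=\sigma_t^\nu$; compare with the pair quantum groupoids of \cite{Le} and their duals.

Let $b:N\to A$ be any injective anti-homomorphism. The identification $K\bt H_\nu=K$ gives $A*M=A$ and $1\bt\beta(n)=b(n)$. Thus $(b,id)$ is an action of $\gG_\nu$ on $A$.

\subsection{Lemma}
\label{noovw}
{\it Suppose that $N$ is not a sum of type I factors. There are a weight $\nu$ on $N$, an element $u$ of its centralizer, and an injective anti-homomorphism $b$ from $N$ into a von Neumann algebra $A$, such that $b(u)$ belongs to the centralizer of no weight on $A$.}

\begin{proof}
Choose a non zero projection $e\in N$ such that $eNe$ is diffuse and $\sigma$-finite. By (\cite{HU}, Lemma 2.1), $eNe$ has a faithful normal state $\omega$ with diffuse centralizer. This centralizer contains a unitary $u$ of $eNe$ such that $\omega(u^k)=0$ for $k\neq0$. Let $\nu$ be the direct sum of $\omega$ and a weight on $(1-e)N(1-e)$. Let $\beta$ be the right action of $N$ on $eH_\nu$. The unit vector $\xi_0=\Lambda_\nu(e)$ satisfies $u\xi_0=\beta(u)\xi_0$ and $u^*\xi_0=\beta(u^*)\xi_0$.

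Let $B=L^\infty(X)\rtimes_\theta\mathbb Z$ be the Powers factor of type III$_\lambda$, with $0<\lambda<1$, where $\theta$ is given by an ergodic odometer. Let $s\in B$ be the unitary implementing $\theta$, and $\varphi$ the dual state. Then $\sigma_t^\varphi$ fixes $L^\infty(X)$, and $\sigma_t^\varphi(s)=h^{it}s$ for a positive function $h$. Moreover, $\sigma_t^\varphi$ is inner only for $t\in(2\pi/\log\lambda)\mathbb Z$ \cite{C1}.

Let $s_0$ be the canonical implementation of $\theta$ on $L^2(X)$. As $\omega$ is faithful, the spectral measure of $u$ is absolutely continuous, so that $u$ is contained in a multiple of the bilateral shift. Hence the covariant pair $f\mapsto f\otimes1$, $s\mapsto s_0\otimes u$ is contained in a multiple of the regular one. It defines a normal representation of $B$ on $L^2(X)\otimes eH_\nu$, and we identify the factor $B$ with its image. We put
\[A=B'\oplus N^o,\qquad b(n)=(1\otimes\beta(n))\oplus n^o.\]

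Suppose that $b(u)$ is in the centralizer of a weight on $A$, and let $\psi$ be the restriction of this weight to $B'$. Let $\nabla=d\varphi/d\psi$ be the spatial derivative \cite{C2}. Then $\nabla^{it}$ implements $\sigma_t^\varphi$ on $B$, and commutes with $1\otimes\beta(u^*)$. So the operator $r=s_0\otimes u\beta(u^*)$ satisfies
\[\nabla^{it}r=(h^{it}\otimes1)\,r\,\nabla^{it}.\]
Let $\iota$ be the isometry $\xi\mapsto\xi\otimes\xi_0$. We have $r\iota=\iota s_0$ and $\iota^*r=s_0\iota^*$. The operator $f_t=\iota^*\nabla^{it}\iota$ commutes with $L^\infty(X)$, hence belongs to it. The above relation gives $f_ts_0=h^{it}s_0f_t$, that is, $f_t=h^{it}\theta(f_t)$.

By ergodicity, $|f_t|$ is constant. It is not zero for small $t$, since $f_t$ tends weakly to $1$ as $t\to0$. The unitary $g_t=f_t/|f_t|$ then satisfies $g_tsg_t^*=h^{it}s$. So $\sigma_t^\varphi=\Ad g_t$ for all small $t$, which is a contradiction.
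\end{proof}

\subsection{Theorem}
\label{sharp}
{\it For a von Neumann algebra $N$, the following are equivalent:
\newline
(i) $N$ is a sum of type I factors;
\newline
(ii) every action of every measured quantum groupoid with basis $N$ is weighted;
\newline
(iii) every such action is weighted or has a $\delta$-invariant weight.}

\begin{proof}
That (i) implies (ii) is (\cite{E2}, 5.9(iv)), and (ii) trivially implies (iii). Suppose that (i) fails. Take $\nu$, $u$ and $b$ as in \ref{noovw}, and consider the action $(b,id)$ of $\gG_\nu$ given in \ref{ex}. A lifted weight $\psi$ would satisfy $\sigma_t^\psi\circ b=b\circ\sigma_{-t}^\nu$. By \ref{dual}(vii), a $\delta$-invariant weight $\psi$ would satisfy $\sigma_t^\psi\circ b=b\circ\sigma_t^\nu$. In both cases $b(u)$ would be in the centralizer of $\psi$, which \ref{noovw} excludes. So (iii) fails.
\end{proof}

\end{document}
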